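\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Psaut}{Psaut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Null-entropy and the Picard number]
{Groups of null-entropy of projective varieties and the Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group of pseudo-automorphisms of null-entropy of any $\Q$-factorial projective variety $X$ acts on the N\'eron-Severi space through an almost nilpotent group of rank at most $\rho(X)-1-d$. Here $2d$ is the exponent of degree growth, and $d$ is at least the nilpotency class. Oguiso's bound $\rho-2$ for hyperk\"ahler manifolds falls under the case $d=1$. We then extend the inequality to almost solvable groups and to compact K\"ahler manifolds. We also show that it is optimal for every $d$.
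\end{abstract}

\maketitle

\section{Introduction - Background and main results}

This note bounds the rank of a group of null-entropy on an arbitrary projective manifold. The bound shows that a group whose degrees grow faster, or which is further from being abelian, has less room for its rank. The main statements are Theorems (1.2) and (2.1).

\par\vskip 1pc\noindent
{\bf 1.} Let $X$ be a normal $\Q$-factorial complex projective variety of positive dimension. Let $N^1(X)$ be its real N\'eron-Severi space, of dimension $\rho(X)$. A {\it pseudo-automorphism} is a birational self-map which is an isomorphism in codimension one. These maps form a group $\Psaut(X)\supset\Aut(X)$, which equals $\Bir(X)$ when $X$ is smooth and $K_X$ is nef.

For $G<\Psaut(X)$, let $G^*$ be its image in $\GL(N^1(X))$. We say that $G$ is of {\it null-entropy} if all eigenvalues of all elements of $G^*$ have absolute value $1$. For automorphisms of a manifold this is equivalent to the vanishing of topological entropy (see [DS1]).

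A group is {\it almost} nilpotent, solvable, etc.\ if a subgroup of finite index has that property. The {\it rank} of an almost polycyclic group is its Hirsch length, that is, the number of infinite factors in a subnormal series with cyclic or finite factors. For almost abelian groups this is the usual rank.

If $G$ is of null-entropy, then $G^*$ has a finitely generated unipotent subgroup $N$ of finite index. We attach two integers to $G$, neither of which depends on $N$.
\begin{itemize}
\item $c(G)$ is the nilpotency class of $N$.
\item $d(G)$ is the integer $d$ such that the largest norm of an element of $N$ of word length at most $m$ is of order $m^{2d}$ (Lemma (2.2)).
\end{itemize}
For an ample divisor $D$, the norm of $g^*$ is comparable to the degree $(g^*D\cdot D^{\dim X-1})$. So $2d(G)$ is the exponent of degree growth of $G$. Each of $c(G)$, $d(G)$ is zero exactly when $G^*$ is finite.

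\par\vskip 1pc\noindent
{\bf 2.} Our starting point is the following theorem of Oguiso.

\begin{theorem} {\rm [Og1]}
An infinite subgroup of null-entropy of $\Bir(M)$, where $M$ is a projective hyperk\"ahler manifold, is almost abelian, and its rank does not exceed $\rho(M)-2$. Equality occurs for some K3 surfaces.
\end{theorem}

The proof depends on the Beauville-Bogomolov-Fujiki form, which makes $NS(M)$ a hyperbolic lattice. Later work on hyperk\"ahler manifolds includes a Tits alternative [Og2], higher dimensional examples of rank $20$ [Og3], and Matsushita's formula for the rank [Mat].

For general manifolds, the known estimates are in terms of $n=\dim X$. Dinh--Sibony [DS1] and Zhang [Zh] bound by $n-1$ the rank of an abelian, respectively solvable, group {\it modulo} its part of null-entropy. For that part, Dinh, Lin, Oguiso and Zhang [DLOZ] bound the essential derived length by $n-1$ and the growth of each element by $m^{2(n-1)}$. Its rank cannot be bounded in terms of $n$, as Theorem (1.5)(1) shows.

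\par\vskip 1pc\noindent
{\bf 3.} We remove the hyperk\"ahler hypothesis and sharpen the bound.

\begin{theorem}
Let $X$ be a normal $\Q$-factorial projective variety, and let $G<\Psaut(X)$.
\begin{enumerate}
\item If $G$ is of null-entropy, then $c(G)\le d(G)$ and
$$\rk G^*\ \le\ \rho(X)-1-d(G).$$
\item In particular, if $G$ is of null-entropy and $G^*$ is infinite, then $\rk G^*\le\rho(X)-2$. In the case of equality, $G^*$ is almost abelian and preserves a rational quadratic form of signature $(1,\rho(X)-1)$ on $N^1(X)$.
\item Let $G$ be of any entropy. Then either $G^*$ contains a non-abelian free group, or $G^*$ is almost polycyclic and
$$\rk G^*\ \le\ \rho(X)-1-d(G_0)$$
for every subgroup $G_0<G$ of null-entropy.
\end{enumerate}
\end{theorem}

On a hyperk\"ahler manifold one has $d(G)\le1$, and (1) gives back the assertion on $\Bir(M)$ in Theorem (1.1); see Remark (3.1). Part (2) is a converse: the rank $\rho-2$ occurs only in the presence of an invariant hyperbolic form.

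The proof rests on Theorem (2.1), in which the hyperbolic lattice of [Og1] is replaced by an arbitrary convex cone. The closest results on cones known to us come from convex projective geometry. Cooper--Long--Tillmann [CLT] and Crampon--Marquis [CM] proved that cusps of maximal rank are hyperbolic, and the linear algebra behind (2) is a version of their result. Non-abelian nilpotent cusp groups appear in [Co]. The new point here is the term $d$ in (1) and (3).

\par\vskip 1pc\noindent
{\bf 4.} Here are two further consequences of Theorem (2.1). They are proved in Section 3, together with Theorem (1.2).

\begin{corollary}
Let $X$ be a non-uniruled projective manifold with $b_1(X)=0$. Let $G<\Bir(X)$ be a group whose elements have first dynamical degree $1$. Then $G$ has a finitely generated torsion-free nilpotent subgroup of finite index. If $c$ is the class of this subgroup, then
$$\rk G+c\ \le\ \rho(X)-1.$$
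In particular, $G$ is almost abelian if $\rk G=\rho(X)-2$ or if $\rho(X)\le5$.
\end{corollary}

\begin{theorem}
Let $X$ be a compact K\"ahler manifold of positive dimension, and let $G<\Aut(X)$ be of null-entropy. Define $G^*$, $c(G)$ and $d(G)$ by the action on $H^{1,1}(X,\R)$. Then $c(G)\le d(G)$ and
$$\rk G^*\ \le\ h^{1,1}(X)-1-d(G).$$
\end{theorem}

\noindent
{\bf 5.} In Section 4 we show that the estimate is optimal.

\begin{theorem}
\begin{enumerate}
\item Let $a,d,k$ be positive integers. There are a projective manifold $X$ with $\dim X=kd+1$ and $\rho(X)=1+ad+\binom{d+1}{2}$, and a group $G<\Aut(X)$ of null-entropy, such that
$$c(G)=d(G)=d,\qquad \rk G^*=\rho(X)-1-d.$$
Thus the rank $\rho-2$ occurs in every dimension $\ge2$ for every $\rho\ge3$.
\item Let $M$ be a hyperk\"ahler manifold and let $3\le\rho\le b_2(M)-2$. In the Kuranishi space of $M$, the projective members of Picard number $\rho$ having a group of automorphisms of null-entropy and of rank $\rho-2$ are dense.
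\end{enumerate}
\end{theorem}

Part (2) uses the method of Amerik--Verbitsky [AV3] and Matsushita [Mat], and we claim no new idea for it. We include it to show that Theorem (1.1) is optimal in every deformation class. For $d\ge2$ we do not classify the cases of equality.

\section{Groups of linear transformations preserving a cone}

Throughout this section, $V$ is a real vector space of dimension $r\ge1$. We fix a {\it proper cone} $C\subset V$, that is, a closed convex cone with non-empty interior which contains no line. We also fix a norm on $V$ and a linear form $\ell$ which is positive on $C\setminus\{0\}$. There is a constant $\kappa$ with $\|x\|\le\kappa\ell(x)$ for $x\in C$. Since $C$ contains a basis of $V$, we may enlarge $\kappa$ so that
\begin{equation}\label{eq:cone}
a\pm b\in C\ \Longrightarrow\ \|b\|\le\kappa\|a\|,
\qquad
gC\subset C\ \Longrightarrow\ \|g\|\le\kappa\|\ell\circ g\|
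\tag{$*$}
\end{equation}
for $a,b\in V$ and $g\in{\rm End}(V)$.

Let $N<\GL(V)$ be a unipotent group, and let $I$ be the linear span of the elements $g-1$ ($g\in N$). Then $I$ is closed under products, and it is nilpotent by Kolchin's theorem. For $k\ge0$ put
$$V_k:=\{v\in V\mid I^{k+1}v=0\}.$$
We define $d(N)$ by letting $2d(N)$ be the least $k$ with $V_k=V$. It depends only on the Zariski closure of $N$, so it does not change when we pass to a subgroup of finite index.

We use the following results of Malcev (see [Ra, Chapter II] and [Se]). A discrete unipotent group $N$ is finitely generated and is cocompact in its real Zariski closure $U$, and $\rk N=\dim U$. If $N<\GL(r,\Z)$, then every rational element of ${\rm Lie}\,U$ has a positive multiple in $\log N$. Finally, solvable subgroups of $\GL(r,\Z)$ are polycyclic.

\begin{theorem}
Let $\Gamma<\GL(V)$ preserve $C$, and let $N<\Gamma$ be unipotent.
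\begin{enumerate}
\item The class of $N$ is at most $d(N)$. If $N$ is discrete, then
$$\rk N+d(N)\le r-1.$$
\item If $\Gamma$ is almost solvable and preserves a lattice $L\simeq\Z^r$ spanning $V$, then
$$\rk\Gamma+d(N)\le r-1.$$
\item In {\rm (2)}, assume that $N\ne\{1\}$ has finite index in $\Gamma$ and has rank $r-2$. Then $N$ is abelian, and $\Gamma$ preserves a rational quadratic form of signature $(1,r-1)$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. In what follows, $N$ is a unipotent group preserving $C$. A {\it word map} is a map of the form
$$P(m)=g_1^{m_1}\cdots g_j^{m_j},\qquad m=(m_1,\dots,m_j)\in\Z^j,$$
with $g_1,\dots,g_j\in N$. It is a polynomial in $m$.

\begin{lemma}
Put $d:=d(N)$.
\begin{enumerate}
\item $v\in V_k$ iff $P(m)v$ has total degree at most $k$ for every word map $P$.
\item $d$ is an integer, and $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_{2d}=V$.
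\item If $N$ is finitely generated, the largest norm of a word of length at most $m$ is of order $m^{2d}$.
\item Let $1\ne g\in N$ and $A:=\log g$. Let $p=p(g)$ be the largest integer with $A^p\ne0$. Then $p$ is even and $A^pC\subset C$.
\item The class of $N$ is at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The expansion $g^n=\sum_i\binom ni(g-1)^i$ gives the ``only if'' part. Conversely, take $j=k+1$ and apply the difference operator once in each variable. This kills a polynomial of degree at most $k$. Evaluating at $m=0$, we get $(g_1-1)\cdots(g_{k+1}-1)v=0$.

(2) Put $k:=2d$. By (1), some word map $P$ has degree exactly $k$. Choose $m\in\Z^j$ at which its top homogeneous part $P_k$ is non-zero. As $t\to+\infty$ through integers,
$$t^{-k}P(\pm tm)\longrightarrow(\pm1)^kP_k(m).$$
Both limits map $C$ into $C$. Since $C$ spans $V$ and contains no line, $k$ is even. Next, $V_{i+1}=\{v\mid Iv\subset V_i\}$. So the chain $(V_i)$ is constant as soon as two consecutive terms agree, and the inclusions up to $V_{2d}$ are strict.

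(3) The elements $P(tm)$ give the lower bound. For the upper bound, expand a word $\prod_i(1+a_i)$, where the $a_i$ lie in a fixed finite subset of $I$, and use $I^{2d+1}=0$.

(4) We have $n^{-p}g^{\pm n}\to(\pm1)^pA^p/p!$, and we conclude as in (2).

(5) The $j$-th term of the lower central series of $N$ lies in $1+I^j$. An element $g$ of the $(d+1)$-st term therefore satisfies $(\log g)^2\in I^{2d+2}=0$. By (4), $g=1$.
\end{proof}

The next proposition is the main step. It produces a subspace $F$ whose growth exponent is at most halfway between those of $V$ and of a smaller cone, and which still detects every element of $N$.

\begin{proposition}
Assume $N\ne\{1\}$, and put
$$d:=d(N),\qquad W:=\sum_{1\ne g\in N}(\log g)^{p(g)}V.$$
\begin{enumerate}
\item $W$ is stable under the normalizer of $N$, we have $0\ne W\ne V$, and $C\cap W$ is a proper cone in $W$. The integer $e:=d(N|_W)$ is less than $d$.
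\item Put $F:=V_{d+e}$. Then $W\subset F$ and $\dim V/F\ge d-e$.
\item For every $1\ne g\in N$, the linear form $\ell\circ\log g$ is non-zero on $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stability of $W$ is clear. By Lemma (2.2)(4), $W$ is spanned by elements of $C$, and $0\ne W\subset I^2V$. Hence $I^{2d-1}W=0$. This gives (1). Part (2) follows from $W\subset V_{2e}$ and Lemma (2.2)(2).

Let us prove (3). Put $A:=\log g$ and $p:=p(g)$. Choose $x\in C$ with $A^px\ne0$, and set
$$v:=\frac{A^{p-1}x}{(p-1)!},\qquad w:=\frac{A^px}{p!}\in C\cap W.$$
Then $\ell(Av)=p\,\ell(w)>0$. So it suffices to show that $v\in F$.

For every integer $n\ge1$, the cone $C$ contains the two vectors
$$n^{2-p}g^{\pm n}x=n^2w\pm nv+y_{\pm n},$$
where the $y_{\pm n}$ are bounded. Take a large multiple $x_0$ of an interior point of $C$, so that $x_0-y_{\pm n}\in C$ for all $n$. Then
$$x_0+n^2w\pm nv\in C\qquad(n\ge1).$$
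Let $P$ be a word map, let $m\ne0$, and put $|m|:=\max_i|m_i|$. Apply $P(m)$ to these vectors. By \eqref{eq:cone} and Lemma (2.2)(1),
$$n\|P(m)v\|\le\kappa\big(\|P(m)x_0\|+n^2\|P(m)w\|\big)\le\kappa'\big(|m|^{2d}+n^2|m|^{2e}\big),$$
where $\kappa'$ does not depend on $m$ or $n$. The choice $n=|m|^{d-e}$ gives
$$\|P(m)v\|\le2\kappa'|m|^{d+e}.$$
Thus $P(m)v$ has degree at most $d+e$, and $v\in F$ by Lemma (2.2)(1).
\end{proof}

The Zariski closure of $N$ need not preserve $C$. The next lemma deals with this.

\begin{lemma}
If $N$ is discrete, its real Zariski closure $U$ preserves some proper cone.
\end{lemma}

\begin{proof}
Choose a Malcev basis $Z_1,\dots,Z_h$ of ${\rm Lie}\,U$. Thus $\exp Z_i\in N$, the groups $U_i:=\exp(\R Z_1+\dots+\R Z_i)$ are normal in $U$, and $U_i/U_{i-1}$ is central in $U/U_{i-1}$. Suppose inductively that $NU_{i-1}$ preserves a proper cone $C'$. Put $Z:=Z_i$ and
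$$C'':=\bigcap_{t\in\R}\exp(tZ)C'.$$
Since $\exp(tZ)$ normalizes $NU_{i-1}$, the group $NU_i$ preserves $C''$. We must show that $C''$ has an interior point. As $\exp Z$ preserves $C'$, it suffices by compactness to find $y$ such that $\exp(tZ)y$ is interior to $C'$ for $0\le t\le1$.

Take an interior point $x$ of $C'$ and a positive integer $R$, and put
$$y:=\sum_{n\in\Z}2^{-|n|/R}\exp(nZ)x.$$
Let $\mu\ne0$ be any linear form which is non-negative on $C'$. The function
$$f(t):=\mu(\exp(RtZ)y)/\mu(y)$$
is a polynomial of degree less than $r$, and $f(0)=1$. Shifting the index of summation shows that $0<f(j)\le2^j$ for $j=0,\dots,r$. By Lagrange interpolation, $|f'|$ is bounded on $[0,1]$ by a constant depending only on $r$. Choose $R$ larger than this constant. Then $f>0$ on $[0,1/R]$ for every $\mu$, which is what we need.
\end{proof}

\begin{proof}[Proof of Theorem (2.1)(1)]
The first assertion is Lemma (2.2)(5). For the second, by Lemma (2.4), it suffices to show that $\dim U+d(U)\le r-1$ for every connected unipotent Lie group $U$ preserving a proper cone. We use induction on $r$. The case $U=\{1\}$ is clear.

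Otherwise, apply Proposition (2.3) to $U$. Let $\mathfrak h$ be the Lie algebra of the kernel of $U\to\GL(W)$. The linear map
$$\mathfrak h\longrightarrow(F/W)^*,\qquad A\longmapsto\ell\circ A|_F$$
is injective by Proposition (2.3)(3). By induction, $\dim U|_W\le\dim W-1-e$. Hence
$$\dim U\le(\dim W-1-e)+\dim F/W=\dim F-1-e\le r-1-d. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem (2.1)(2)]
We again use induction on $r$, and we take $\ell$ rational. By the Lie-Kolchin theorem, we may pass to a subgroup of finite index and assume that $\Gamma$ is triangular in a basis of $V_\C$. We may also assume that the image of the diagonal homomorphism $\chi:\Gamma\to(\C^\times)^r$ is torsion-free. We replace $N$ by ${\rm Ker}\,\chi$, which does not decrease $d(N)$.

Put $\lambda:=\log|\chi|:\Gamma\to\R^r$. If $\lambda(g)$ is bounded, then the integral characteristic polynomial of $g$, and hence $\chi(g)$, ranges over a finite set. So $\lambda$ identifies $\Gamma/N$ with a discrete subgroup of $\R^r$. This subgroup lies in a hyperplane, because $\det g=\pm1$. This settles the case $N=\{1\}$.

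Assume $N\ne\{1\}$, and take $W,F,d,e$ from Proposition (2.3). The subspaces $W$ and $V_k$ are rational and $\Gamma$-stable. By induction,
$$\rk\Gamma|_W\le\dim W-1-e.$$
Let $K$ be the kernel of $\Gamma\to\GL(W)$. Since the rank is additive in extensions, the following claim finishes the proof.
\end{proof}

\begin{claim}
$\rk K\le r-\dim W-(d-e)$.
\end{claim}

\begin{proof}
We may choose the triangular basis compatibly with the flag
$$F=V_{d+e}\subset\dots\subset V_{2d}=V.$$
Put $H:=K\cap N$. Let $\overline K$ and $\overline H=\exp\mathfrak h$ be the real Zariski closures of $K$ and $H$. The group $\overline K/\overline H$ is abelian, since $K/H$ is.

Choose $g_1,\dots,g_s\in K$ giving a basis of $K/H$. Let $A_i\in{\rm End}(V)$ act by $\log|\mu|$ on the generalized eigenspace of $g_i$ for each eigenvalue $\mu$. Then $A_i$ is a polynomial in $g_i$, and its diagonal is $\lambda(g_i)$. Moreover $\exp(tA_i)\in\overline K$ for all $t\in\R$. Indeed, $\overline K$ contains the semisimple part of $g_i$, and the numbers $|\mu|^t$ satisfy every multiplicative relation among its eigenvalues. The vectors $\lambda(g_i)$ are linearly independent, so
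$$\mathfrak s:=\mathfrak h\oplus\R A_1\oplus\dots\oplus\R A_s$$
has dimension $\rk K$.

Every $A\in\mathfrak s$ vanishes on $W$. It also has trace zero on each $V_k/V_{k-1}$, because each $g_i$ has determinant $\pm1$ there. Define a linear map
$$\Phi:\mathfrak s\longrightarrow(F/W)^*\oplus\R^{\dim V/F},\qquad
A\longmapsto\big(\ell\circ A|_F,\ \text{diagonal of $A$ on }V/F\big).$$
The traces on the $d-e$ non-zero quotients of the flag impose $d-e$ independent conditions on the second component. So the image of $\Phi$ has dimension at most $r-\dim W-(d-e)$. It remains to show that $\Phi$ is injective.

Let $A=A_0+\sum a_iA_i\in{\rm Ker}\,\Phi$, with $A_0\in\mathfrak h$. Then $A^rV\subset F$, and so $\ell\circ A^{r+1}=0$. Hence $\ell\circ\exp(tA)$ is a polynomial in $t$. Put
$$\gamma_t:=\prod_ig_i^{\lfloor ta_i\rfloor},\qquad
b_t:=\prod_i\exp(-ta_iA_i)\,g_i^{\lfloor ta_i\rfloor}.$$
The eigenvalues of $\exp(-A_i)g_i$ have absolute value $1$, so $\|b_t\|$ grows at most polynomially in $|t|$. The elements $\gamma_t$ and $\exp(tA)b_t$ agree in $\overline K/\overline H$. Since $H$ is cocompact in $\overline H$, there are $h_t\in H$ and bounded $u_t\in\overline H$ with
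$$\gamma_th_t=\exp(tA)\,b_tu_t.$$
Thus $\|\ell\circ\gamma_th_t\|$ grows at most polynomially. By \eqref{eq:cone}, so does $\|\gamma_th_t\|$. Every coordinate of
$$\lambda(\gamma_th_t)=t\sum_ia_i\lambda(g_i)+O(1)$$
is therefore bounded above by $O(\log|t|)$ as $t\to\pm\infty$. This forces $a_i=0$ for all $i$.

So ${\rm Ker}\,\Phi$ is the kernel of the map $\mathfrak h\to F^*$, $A\mapsto\ell\circ A|_F$, which is defined over $\Q$. If this kernel were non-zero, it would contain $\log g$ for some $1\ne g\in H$. This is impossible by Proposition (2.3)(3).
\end{proof}

\begin{proof}[Proof of Theorem (2.1)(3)]
By (1), we have $d(N)=1$ and $N$ is abelian. In particular $I^3=0$. We may assume that $N$ is normal in $\Gamma$. Let $\mathfrak n$ be the $\Q$-span of $\log N$, and let $x$ be a rational interior point of $C$.

For $0\ne A\in\mathfrak n$, the map $A^2$ is non-zero and sends $C$ into $C$, by Lemma (2.2)(4). Hence $A^2x\in C\setminus\{0\}$. It follows that $x\notin IV$, that $\mathfrak nx$ has dimension $r-2$, and that $\mathfrak nx\cap I^2V=0$. Counting dimensions, we find a rational $z\in C$ with
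$$I^2V=\R z,\qquad L_\Q=\Q x\oplus\mathfrak nx\oplus\Q z.$$
Write $ABx=b(A,B)z$ for $A,B\in\mathfrak n$. Then $b$ is symmetric and positive definite. Define
$$q(\alpha x+Ax+\beta z):=2\alpha\beta-b(A,A).$$
For $v=\alpha x+Ax+\beta z$ and $B\in\mathfrak n$, we have $Bv=\alpha Bx+b(A,B)z$. So the associated bilinear form satisfies $q(v,Bv)=0$, and $q$ is $N$-invariant.

The form $q$ has two properties: $q(z,\cdot)=\alpha$, and $q$ is negative definite on $IV/\R z$. Any form with these properties has signature $(1,r-1)$. The group $\Gamma$ preserves $IV={\rm Ker}\,\alpha$ and $\R z$, so it multiplies $\alpha$ and $z$ by signs. These signs are $+1$: we have $z\in C$, and $\alpha\ge0$ on $C$ because $A^2v=\alpha(v)b(A,A)z$. Hence the average of $q$ over $\Gamma/N$ has the same two properties, and it is $\Gamma$-invariant.
\end{proof}

\section{Groups of pseudo-automorphisms of null-entropy}

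In this section we deduce Theorem (1.2), Corollary (1.3) and Theorem (1.4).

We first recall a standard fact (cf.\ [Og1, Section 2], [DLOZ, Section 2]). Let $\Gamma<\GL(r,\Z)$ be a group all of whose eigenvalues have absolute value $1$. Only finitely many characteristic polynomials occur in $\Gamma$. So the characteristic polynomial is constant on the identity component of the Zariski closure of $\Gamma$, and $\Gamma$ has a unipotent subgroup of finite index.

\begin{proof}[Proof of Theorem (1.2)]
Let $V:=N^1(X)$, and let $C$ be the pseudo-effective cone, which is proper. Since $X$ is $\Q$-factorial, the classes of integral Weil divisors form a lattice $L$ spanning $V$. A pseudo-automorphism acts on Weil divisors by strict transform, preserving effectivity and algebraic equivalence. So $G^*$ preserves $L$ and $C$.

Let $G$ be of null-entropy, and let $N<G^*$ be a unipotent subgroup of finite index. Then $d(G)=d(N)$ by Lemma (2.2)(3), and (1) follows from Theorem (2.1)(1). If $G^*$ is infinite, then $d(G)\ge1$, and (2) follows from (1) and Theorem (2.1)(3).

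By the Tits alternative [Ti], a subgroup of $\GL(r,\Z)$ without non-abelian free subgroups is almost solvable. So (3) follows from Theorem (2.1)(2), applied to $\Gamma=G^*$ and to a unipotent subgroup of finite index of $G_0^*$.
\end{proof}

\begin{proof}[Proof of Corollary (1.3)]
By Prokhorov--Shramov [PS, Section 4], finitely many steps of the minimal model program lead from $X$ to a $\Q$-factorial terminal variety $X'$ with $\Bir(X')=\Psaut(X')$, called a quasi-minimal model. In particular $\rho(X')\le\rho(X)$. The first dynamical degree is a birational invariant [DS2], and for a pseudo-automorphism it is the spectral radius on $N^1(X')$. As the determinants are $\pm1$, the group $G<\Psaut(X')$ is of null-entropy.

An element of the kernel of $G\to G^*$ preserves an ample class, so it is an automorphism of $X'$. The automorphisms preserving an ample class form an algebraic group. Its identity component is an abelian variety, because $X'$ is not uniruled. By the Nishi--Matsumura theorem, this abelian variety has dimension at most $b_1(X)/2=0$. Hence the kernel is finite.

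The centralizer of the kernel has finite index in $G$. It is a central extension of a subgroup of $G^*$ by a finite group, so it is finitely generated and almost nilpotent. Thus $G$ has a torsion-free nilpotent subgroup of finite index. This subgroup embeds in $G^*$ and has class $c(G)$, and Theorem (1.2)(1) gives the inequality. The last assertion follows because a non-abelian torsion-free nilpotent group has class at least $2$ and rank at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem (1.4)]
The group $G^*$ preserves the closure of the K\"ahler cone, which is proper. It is almost unipotent, by the fact recalled above applied to $H^2(X,\Z)$ modulo torsion.

Fix a K\"ahler form $\omega$ and put $n:=\dim X$. If $g^*$ is bounded on $H^{1,1}(X,\R)$, then the volume $\frac1{n!}\int_X(\omega+g^*\omega)^n$ of the graph of $g$ is bounded. The class of the graph in $H_{2n}(X\times X,\R)$ is then bounded and integral, so it ranges over a finite set. This class determines $g^*$. Hence $G^*$ is discrete, and Theorem (2.1)(1) applies.
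\end{proof}

\begin{remark}
(1) A non-trivial unipotent group of isometries of a hyperbolic lattice fixes an isotropic vector $v\ne0$ [Og1, Lemma 2.8]. It acts trivially on $\R v$, on $V/v^\perp$, and on the definite space $v^\perp/\R v$. So $I^3=0$ and $d=1$. For a projective hyperk\"ahler manifold, Theorem (1.2)(1) and Corollary (1.3) therefore give both the almost commutativity and the bound in Theorem (1.1).

(2) For groups of automorphisms, Theorem (1.2) holds for every projective variety of positive dimension over any algebraically closed field. One uses the nef cone and the lattice of Cartier classes.

(3) Corollary (1.3) fails for $\mathbf P^2$. The maps $(x,y)\mapsto(x,f(x)y)$ with $f\in\C(x)^\times$ have first dynamical degree $1$ and form an abelian group of infinite rank.
\end{remark}

\section{Groups of automorphisms of maximal rank}

In this section we prove Theorem (1.5). We write ${\rm UT}(d,\Z)$ for the group of unipotent upper triangular integral matrices of size $d$. Its action on powers of an elliptic curve is the standard example in this subject (cf.\ [DLOZ]).

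\begin{proof}[Proof of Theorem (1.5)(1)]
Let $T$ be an abelian variety of dimension $k$ with ${\rm End}\,T=\Z$. We first find a curve $B$ with $\rk\Hom(J(B),T)=a$.

Let $S$ be a smooth surface cut out by very ample divisors in $T^a\times\mathbf P^2$. By the Lefschetz theorem, ${\rm Alb}\,S=T^a$. Let $B$ be a very general member of a Lefschetz pencil on $S$. Every homomorphism $J(B)\to T$ extends over a finite cover of a Zariski open subset of the pencil. So the image of $H^1(T,\Q)$ in $H^1(B,\Q)$ consists of classes with finite monodromy orbit. By the Picard-Lefschetz formula, such classes are orthogonal to all vanishing cycles, and hence they come from $H^1(S,\Q)$. Therefore $\Hom(J(B),T)_\Q=\Hom(T^a,T)_\Q=\Q^a$.

Put $X:=B\times T^d$. Then
$$\rho(X)=1+\rk\Hom(J(B),T^d)+\rho(T^d)=1+ad+\binom{d+1}2.$$
Embed $B$ in $J(B)$, and let $G$ be the group of automorphisms
$$(b,y)\longmapsto(b,\,uy+f(b)),\qquad u\in{\rm UT}(d,\Z),\quad f\in\Hom(J(B),T^d).$$
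It acts faithfully and unipotently on $H^1(X,\Q)$, which generates the cohomology ring. So $G^*$ is unipotent. An element acting trivially on $N^1(X)$ preserves a polarization, so it has finite order on $H^1(X,\Z)$ and is the identity. Thus $G\simeq G^*$, and
$$\rk G^*=ad+\binom d2=\rho(X)-1-d.$$
Theorem (1.2)(1) now gives $c(G)\le d(G)\le d$. On the other hand, $G$ contains $\Z^d\rtimes{\rm UT}(d,\Z)\simeq{\rm UT}(d+1,\Z)$, which has class $d$. Hence $c(G)=d(G)=d$.
\end{proof}

\begin{remark}
Theorem (1.2)(3) is also optimal among groups of positive entropy, for every $d$. Let $\mathcal O$ be the ring of integers of a totally real field of degree $f\ge2$, and let $T$ be an abelian variety with ${\rm End}\,T=\mathcal O$. Then $X:=T^{d+1}$ has $\rho(X)=f\binom{d+2}2$. Let $G$ be the upper triangular subgroup of $\GL(d+1,\mathcal O)$, and let $G_0$ be its unipotent part, which has class $d$. The action on $N^1(X)$ has finite kernel. By Dirichlet's unit theorem,
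$$\rk G^*=f\binom{d+1}2+(f-1)(d+1)=\rho(X)-1-d.$$
So $d(G_0)=d$, and equality holds in Theorem (1.2)(3).
\end{remark}

We turn to Theorem (1.5)(2). Let $\Lambda:=H^2(M,\Z)$, with the Beauville-Bogomolov-Fujiki form. Its rank $b$ is at least $5$. The local Torelli theorem identifies the Kuranishi space with an open set of oriented positive planes $\Pi\subset\Lambda_\R$, and $NS(M_\Pi)=\Pi^\perp\cap\Lambda$. We use three known results.

\begin{itemize}
\item[(a)] $M_\Pi$ is projective iff $NS(M_\Pi)$ is hyperbolic [Hu].
\item[(b)] The K\"ahler cone of $M_\Pi$ is a connected component of the complement, in the positive cone, of certain walls $\delta^\perp$. Here $\delta\in NS(M_\Pi)$ and $-R\le(\delta^2)<0$, for a constant $R>0$ independent of $\Pi$ ([AV1], [AV2]).
\item[(c)] The monodromy group has finite index in ${\rm O}(\Lambda)$ [Ve]. A monodromy operator which preserves the Hodge structure and maps some K\"ahler class to a K\"ahler class is induced by an automorphism [Mar, Theorem 1.3].
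\end{itemize}

\begin{proof}[Proof of Theorem (1.5)(2)]
Fix a non-empty open subset of the Kuranishi space. By Meyer's theorem, $\Lambda$ has an isotropic vector, and so the rational isotropic lines are dense among the real ones. Every $\Pi^\perp$ contains a real isotropic line. Hence our open set contains a plane $\Pi_1$ orthogonal to a primitive isotropic $v\in\Lambda$.

Taking $\Pi_1$ very general in $v^\perp$, we get $NS(M_{\Pi_1})=\Z v$. By (b), the K\"ahler cone of $M_{\Pi_1}$ is the whole positive cone. Adding a suitable multiple of $v$ to a K\"ahler class, we obtain a K\"ahler class $x$ with
\begin{equation}\label{eq:horo}
R\,(x,v)^2<(x^2). \tag{$**$}
\end{equation}
By Kodaira-Spencer stability, $M_\Pi$ has such a K\"ahler class for every $\Pi$ near $\Pi_1$.

The lattice $(v^\perp\cap\Lambda)/\Z v$ has signature $(2,b-4)$, so the orthogonal complement of a positive plane in it is negative definite. Its vectors $\bar\delta$ with $-R\le(\bar\delta^2)<0$ therefore cut out a locally finite union of nowhere dense closed sets of positive planes. Choose a rational plane $\Pi_2\subset v^\perp$ near $\Pi_1$ whose image lies outside this union. The lattice $\Pi_2^\perp\cap\Lambda$ is hyperbolic of rank $b-2$. Choose in it a primitive hyperbolic sublattice $L$ of rank $\rho$ containing $v$. Finally, take a very general $\Pi\subset L_\R^\perp$ near $\Pi_2$. Then $NS(M_\Pi)=L$, so $M_\Pi$ is projective by (a). By construction, $(\delta,v)\ne0$ for each wall $\delta^\perp$ in (b).

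Let $\mathcal D$ be the convex subset of the positive cone of $M_\Pi$ defined by \eqref{eq:horo}. It meets no wall. Indeed, let $x$ be a positive class on a wall $\delta^\perp$, and let $v'$ be the orthogonal projection of $v$ to $\delta^\perp$. Then $(v'^2)=(v,\delta)^2/|(\delta^2)|\ge1/R$, and the reverse Schwarz inequality gives
$$(x,v)^2=(x,v')^2\ge(x^2)(v'^2)\ge(x^2)/R.$$
Since $\mathcal D$ contains a K\"ahler class, it lies in the K\"ahler cone.

For $u\in2(L\cap v^\perp)$, consider the Eichler transvection
$$E_u(x):=x+(x,v)u-(x,u)v-\tfrac12(u^2)(x,v)v.$$
It is a unipotent isometry of $\Lambda$ which fixes $v$ and $L^\perp$ pointwise. So it preserves the Hodge structure and $\mathcal D$. We have $E_uE_{u'}=E_{u+u'}$, and $E_u|_L={\rm id}$ iff $u\in\Z v$. Thus the $E_u$ form a group $\Z^{\rho-2}$ acting faithfully on $L$. By (c), a subgroup of finite index is induced by automorphisms of $M_\Pi$. These automorphisms form a group of null-entropy and of rank $\rho-2$.
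\end{proof}

\end{document}
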